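# Multi-time, multi-scale correlations from equal-time statistics in turbulence and in shell models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The representation of multi-time, multi-scale correlations as a sum over all eddy turnover times rests on assumptions about how the cascade decorrelates. We replace these assumptions by estimates on the equations of motion, and keep only equal-time scaling hypotheses. For the Navier–Stokes equations we prove that the algebraic tail implied by the representation is a lower bound on time-averaged single-scale correlations. For the GOY and Sabra models we prove that a sum over turnover times bounds the energy flux of every individual solution. We then obtain the exact decay exponent of flux correlations involving any number of scales and times.

## 1. Introduction

In developed turbulence, energy passes from the outer scale to the viscous scale through eddies whose amplitudes and turnover times fluctuate strongly. Each eddy of the inertial range is modulated by larger and slower ones. This modulation is measured by

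$$C^{p,q}(r,R|t)=\langle|\delta v_r(t)|^p\,|\delta v_R(0)|^q\rangle,\qquad r\le R,\tag{1}$$

where the velocity increments are taken around a fluid particle, so that sweeping is removed.

At $t=0$, (1) is described by the structure function exponents $\zeta(p)$ [1] and by the fusion rules [2–4]. For $t>0$, L'vov, Podivilov and Procaccia [5] proposed a form containing one fluctuating turnover time. Biferale, Boffetta, Celani and Toschi [6], building on Kadanoff et al. [7], argued that the turnover times of all larger eddies must also appear, and wrote (1) as a sum over them.

This phenomenology has been examined numerically [8,9]. Mailybaev [10] has derived multi-time scaling in a shell model from hidden scale invariance. That symmetry is itself a hypothesis on multi-time statistics, and the resulting rule concerns lags measured in local turnover times. Aumaître and Fauve [11] noted that stationarity forces the spectra of flux and dissipation to agree at zero frequency. Bec et al. [12] observe power laws for the dissipation averaged along trajectories, but find that the usual conversion of scales into times fails on individual trajectories. To our knowledge, the hierarchy of [6] has not been derived without postulating some property of the time dependence.

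In this paper we derive three results which need no such postulate.

1. For Navier–Stokes flows and for shell models, equal-time fusion rules force the time-averaged $C^{p,p}(r,r|t)$ to be at least as large as the hierarchy predicts (Theorem 1).
2. In shell models, a sum over turnover times bounds the time-averaged flux of every solution, with no statistical hypothesis (Theorem 2).
3. For multi-time, multi-scale correlations of the flux, the upper and lower exponents coincide (Theorem 3).

Section 2 recalls the representation and states the hypotheses. Section 3 treats one scale, and Section 4 treats two or more.

## 2. Background: the hierarchy of turnover times

We set the outer length and time equal to one and write $l_n=1/k_n=2^{-n}$. Let $u_n$ be the velocity at scale $l_n$, and let $\tau_n=l_n/|u_n|$. For $N\ge n$ and lags beyond $\tau_n$, the proposal of [6] amounts to

$$C^{p,q}(l_N,l_n|t)\sim\sum_{m\le n}\Big(\frac{l_N}{l_m}\Big)^{\zeta(p)}\Big(\frac{l_n}{l_m}\Big)^{\zeta(q)}\big\langle|u_m|^{p+q}\phi(t/\tau_m)\big\rangle,\tag{2}$$

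with $\phi$ concentrated near 1. Multiplying by $t^{a-1}$ and integrating gives the $m$-th term the weight $l_m^{\zeta(p+q-a)+a-\zeta(p)-\zeta(q)}$. Thus (2) suggests a tail $l_N^{\zeta(p)}l_n^{\zeta(q)}t^{-\alpha}$, where $\alpha$ is the value of $a$ at which all scales weigh equally. Heuristic exponents of this kind go back to [7] and, for the Lagrangian dissipation, to Borgas [13]. Our contribution is to prove them as bounds, and as exact values for the flux. We never assume (2).

**Exponents.** Let $\zeta$ be concave and differentiable, with $\zeta(0)=0$, $\zeta(3)=1$ and $0<\zeta'<1$. Then $\chi(x)=x-\zeta(x)$ is convex and increasing. Given positive orders $p_1,\dots,p_s$ with $s\ge2$, define $P,\alpha,h,Z$ by

$$\chi(P)=\sum_i\chi(p_i),\qquad\alpha=\sum_ip_i-P,\qquad h=\zeta'(P),\qquad Z=\zeta(P)-Ph.\tag{3}$$

For $s=2$ this is the exponent $\alpha$ found above. We have $P>\max p_i$ and $\alpha\ge0$. Moreover $\alpha>0$ exactly when $\zeta(\sum p_i)<\sum\zeta(p_i)$, that is, in the presence of intermittency. The definitions give

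$$\alpha=\sum_i\zeta(p_i)-\zeta(P),\qquad Z+\sum_i[p_ih-\zeta(p_i)]=-\alpha(1-h).\tag{4}$$

**Navier–Stokes equations.** We consider smooth, statistically stationary, incompressible flows $v$ in a periodic box, with viscosity $\nu$ and forcing confined to $|\mathbf k|\le k_f$. Observables are evaluated at the position $\mathbf X(t)$ of a fluid particle whose starting point is uniformly distributed. By incompressibility they are stationary processes with the Eulerian one-time statistics.

Put $\delta v_{\mathbf y}=v(\mathbf X+\mathbf y)-v(\mathbf X)$. Fix a real filter $\psi$ whose Fourier transform is smooth and supported in $k_f<|\mathbf k|<4k_f$, and let $\psi_\ell=\ell^{-3}\psi(\cdot/\ell)$. For $\ell\le1$ define

$$B_\ell=|\psi_\ell*v|(\mathbf X),\qquad\Sigma_x(\ell)=\sup_{|\mathbf y|\le\ell}\langle|\delta v_{\mathbf y}|^x\rangle .$$

Since $\int\psi=0$, the amplitude $B_\ell$ is a smoothed velocity increment at scale $\ell$.

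**Shell models.** We consider the viscous GOY and Sabra models [7,14]. We number the shells so that the force, of norm at most $f_0$, acts only on the finitely many shells $n<0$. For $n\ge0$ put

$$E_n=U_n^2=\sum_{j\ge n}|u_j|^2,\qquad D_n=2\nu\sum_{j\ge n}k_j^2|u_j|^2,$$

and set $U_{-1}=U_{-2}=1+\|u\|$. Each triad of consecutive shells conserves energy, and only two triads connect the shells $j<n$ with the shells $j\ge n$. The flux $\Pi_n$ therefore satisfies

$$\dot E_n=\Pi_n-D_n,\qquad|\Pi_n|\le Kk_nU_{n-2}U_{n-1}U_n,\tag{5}$$

with $K$ fixed by the couplings. We use only (5) and the total energy balance. For $\ell=l_m$ we put $B_\ell=U_m$ and $\Sigma_x(\ell)=\langle U_{m-2}^x\rangle$, where averages refer to a stationary state.

**Hypotheses.** The inertial range is $\eta\le\ell\le1$, where $\eta\to0$ as $\nu\to0$. Positive constants $c,C$ may depend on orders and exponents, but never on $\nu$, the scales or $t$. For dyadic $\ell$ in the inertial range and $x>0$ we assume

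$$\Sigma_x(\ell)\le C\ell^{\zeta(x)}.\tag{H1}$$

In Section 3 we take $A=|\delta v_r|^p$, or $A=|u_n|^p$ with $r=l_n$. There we also assume the fusion rule

$$c\,\ell^{\zeta(p+x)-\zeta(p)}\le\frac{\langle AB_\ell^x\rangle}{\langle A\rangle}\le C\ell^{\zeta(p+x)-\zeta(p)},\qquad r\le\ell\le1,\tag{H2}$$

for $x$ near $P-p$. Both hypotheses concern a single instant. They belong to the equal-time phenomenology from which [6] starts.

We write $\|A\|_x=\langle|A|^x\rangle^{1/x}$ and $\overline A=t^{-1}\int_0^tA(t')\,dt'$. Moments of such averages are correlations averaged over the lags. For example,

$$\langle\overline A\;\overline{A'}\rangle=\frac1t\int_{-t}^t\Big(1-\frac{|t'|}t\Big)\langle A(0)A'(t')\rangle\,dt'.\tag{6}$$

## 3. Single-scale time correlations

By the fusion rule, small-scale activity is enhanced inside a strong large eddy. By the equations of motion, such eddies cannot be created quickly, so few time windows contain one. Part of the activity is therefore concentrated in rare windows, and its time average must fluctuate strongly. The argument adapts the idea of Mazur's inequality [15], with a slow variable in place of a conserved one.

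**Theorem 1.** *Let $p>0$ and let $s\ge2$ be an integer. Define $P,\alpha,h$ by (3) with all $p_i=p$. Assume (H1), (H2), $P\ge2$ and $r\ge\max(\eta,\nu^{1/(1+h)})$. Then, for Navier–Stokes flows and for shell models, and for every $\varepsilon>0$,*

$$\langle\overline A^{\,s}\rangle\ge c\,\langle A\rangle^s\,t^{-\alpha+\varepsilon},\qquad r^{1-h}\le t\le1.\tag{7}$$

The proof has one dynamical ingredient and one equal-time ingredient.

**Lemma 1.** *If $P\ge2$, $V>0$, $tV\le\ell$ and $\nu t\le\ell^2$, then*

$$\mathrm{Prob}\Big(\max_{[0,t]}B_\ell>V\Big)\le C\,\Sigma_P(\ell)\,V^{-P}.\tag{8}$$

*For shell models the condition on $\nu$ is not needed.*

*Proof.* For Navier–Stokes flows we express the filtered nonlinearity through increments, as in [16,17]. Let $w=\psi_\ell*v$, and let $\mathbb P$ be the projector on divergence-free fields. The filter removes the force. For any constant vector $\mathbf a$,

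$$(\partial_t+\mathbf a\cdot\nabla)w=-\psi_\ell*\mathbb P\,\nabla\cdot[(v-\mathbf a)\otimes(v-\mathbf a)]+\nu\Delta w .$$

The operator $\psi_\ell*\mathbb P\nabla\cdot$ has a smooth, compactly supported symbol. Its kernel is therefore $\ell^{-4}\mathcal K(\cdot/\ell)$, with $\mathcal K$ rapidly decreasing. Evaluating at $\mathbf X$ with $\mathbf a=v(\mathbf X)$ gives $|\dot B_\ell|\le G_1+G_2$, where

$$G_1=\frac1\ell\int|\mathcal K(\mathbf y)|\,|\delta v_{-\ell\mathbf y}|^2d\mathbf y,\qquad G_2=\frac\nu{\ell^2}\int|\Delta\psi(\mathbf y)|\,|\delta v_{-\ell\mathbf y}|\,d\mathbf y .$$

Splitting an increment into steps no longer than $\ell$ gives $\|\delta v_{\ell\mathbf y}\|_P\le(1+|\mathbf y|)\Sigma_P^{1/P}$. Minkowski's inequality then yields

$$\|B_\ell\|_P\le C\Sigma_P^{1/P},\qquad\|G_1\|_{P/2}\le C\ell^{-1}\Sigma_P^{2/P},\qquad\|G_2\|_P\le C\nu\ell^{-2}\Sigma_P^{1/P}.$$

For shell models, (5) bounds the growth rate of $U_m$ by $G_1=\frac12Kk_mU_{m-2}^2$. The same estimates hold, with $G_2=0$.

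If $B_\ell$ exceeds $V$ during $[0,t]$, then one of $B_\ell(0)$, $t\overline{G_1}$, $t\overline{G_2}$ exceeds $V/3$. Time averaging does not increase the norms above. By Markov's inequality the probability is at most

$$C\Sigma_PV^{-P}\big[1+(tV/\ell)^{P/2}+(\nu t/\ell^2)^P\big].\qquad\square$$

The second ingredient is the usual tilting argument of large deviation theory.

**Lemma 2.** *Let $A,B\ge0$, $M>0$ and $x=P-p>0$. Suppose that $\langle AB^x\rangle\ge cM\ell^{\zeta(P)}$, and that $\langle AB^y\rangle\le CM\ell^{\zeta(p+y)}$ for $y$ near $x$. Then, for each $\gamma>0$ and all sufficiently small $\ell$,*

$$\langle A\,\mathbf 1(B>\ell^{h+\gamma})\rangle\ge\tfrac c2\,M\ell^{Z+ph+x\gamma}.\tag{9}$$

*Proof.* For small $\theta>0$, the regions $B\le\ell^{h+\gamma}$ and $B>\ell^{h-\gamma}$ contribute to $\langle AB^x\rangle$ at most

$$CM\ell^{\zeta(P-\theta)+\theta(h+\gamma)}\quad\text{and}\quad CM\ell^{\zeta(P+\theta)-\theta(h-\gamma)}.$$

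Both exponents equal $\zeta(P)+\theta\gamma+o(\theta)$. Fix $\theta$ so that they exceed $\zeta(P)$. For small $\ell$ the remaining region contributes at least $\frac c2M\ell^{\zeta(P)}$. In that region $B^x\le\ell^{x(h-\gamma)}$, which gives (9). $\square$

*Proof of Theorem 1.* Let $\mathcal W$ be the event in (8). Since $A\ge0$, stationarity and Hölder's inequality give

$$\langle A\,\mathbf 1(B_\ell>V)\rangle=\big\langle\overline{A\,\mathbf 1(B_\ell>V)}\big\rangle\le\langle\overline A\,\mathbf 1_{\mathcal W}\rangle\le\|\overline A\|_s\,\mathrm{Prob}(\mathcal W)^{1-1/s}.\tag{10}$$

Under the conditions of Lemma 1 it follows that

$$\langle\overline A^{\,s}\rangle\ge c\,\langle A\,\mathbf 1(B_\ell>V)\rangle^s\,\big[V^P/\Sigma_P(\ell)\big]^{s-1}.\tag{11}$$

Choose the dyadic scale $\ell$ and the level $V$ by

$$t^{1/(1-h)}\le\ell<2t^{1/(1-h)},\qquad V=\ell^{h+\gamma}.\tag{12}$$

Then $r\le\ell\le1$, $tV\le\ell$ and $\nu t\le\ell^2$. By (H1), $\Sigma_PV^{-P}\le C\ell^{Z-P\gamma}$. By (H2), Lemma 2 applies with $M=\langle A\rangle\ell^{-\zeta(p)}$. For small $t$, (11) becomes

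$$\langle\overline A^{\,s}\rangle\ge c\langle A\rangle^s\ell^{\,Z+s[ph-\zeta(p)]+O(\gamma)}.$$

By (4) the exponent is $-\alpha(1-h)+O(\gamma)$, and a small $\gamma$ gives (7). For $t$ bounded away from zero, (7) follows from Jensen's inequality. $\square$

Inequality (11) uses no scaling hypothesis. At any Reynolds number it bounds a multi-time quantity by quantities measurable on snapshots.

Theorem 1 also proves that one turnover time is insufficient for these observables, as argued in [6]. Take $s=2$, $0<\alpha<1$ and $\langle A\rangle\ge cr^{\zeta(p)}$. Suppose that the connected correlation were $\langle|\delta v_r|^{2p}F(t/\tau_r)\rangle$, with $F$ integrable. Then (6) would give

$$\langle\overline A^{\,2}\rangle/\langle A\rangle^2\le1+Cr^{1+\zeta(2p-1)-2\zeta(p)}/t .$$

The power of $r$ is positive because $\alpha<1$. Letting $\nu,r\to0$ at a small fixed $t$ contradicts (7). An additional outer-scale term of order $\langle A\rangle^2$ does not remove the contradiction.

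### 3.1 Optimality of the exponent

A solvable cascade, in the spirit of the synthetic signals of [18], shows that the ingredients above cannot give a larger exponent when $\alpha<1$.

Let $v_n=W_1\cdots W_n$ for finitely many $n$, with $v_0=1$. The multipliers are independent and identically distributed. They take finitely many values in $(\frac12,1)$, with $\langle W^3\rangle=\frac12$. At rate $k_mv_m$, all $W_j$ with $j>m$ are redrawn. The product law is stationary, and (H1), (H2) hold exactly with $B_{l_m}=v_m$ and $\zeta(x)=-\log_2\langle W^x\rangle$.

Put $\Gamma_m=\sum_{j\le m}k_jv_j\le Ck_mv_m$. By stationarity, $v_m$ crosses a level $V$ upward and downward at the same mean rate. That rate is at most

$$\langle\Gamma_m\mathbf 1(v_m>V)\rangle\le Ck_mV^{1-P}\langle v_m^P\rangle .$$

Hence (8) holds as well.

The generator is $\sum_mk_mv_m(\mathbb E_m-1)$, where $\mathbb E_m$ is the expectation given $W_1,\dots,W_m$. On the range of $\mathbb E_{m+1}-\mathbb E_m$ it acts as multiplication by $-\Gamma_m$. These ranges are invariant and mutually orthogonal. Therefore, for $n\le N$,

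$$\frac{\langle v_n^q(0)v_N^p(t)\rangle}{\langle v_n^q\rangle\langle v_N^p\rangle}=1+\Big(\frac{\langle W^{p+q}\rangle}{\langle W^p\rangle\langle W^q\rangle}-1\Big)\sum_{m<n}l_m^{-\zeta(p)-\zeta(q)}\langle v_m^{p+q}e^{-t\Gamma_m}\rangle .$$

Since $e^{-t\Gamma_m}\le C(tk_mv_m)^{-a}$, the $m$-th term is at most $Ct^{-a}l_m^{\chi(p)+\chi(q)-\chi(p+q-a)}$. This is summable for $a$ slightly above $\alpha$. Averaging as in (6) shows that the exponent in (7) is attained for $s=2$.

The same cascade with frozen multipliers also satisfies (H1), (H2) and (8), and it never decorrelates. Upper bounds thus need further information. For the flux, this is supplied by the energy balance.

## 4. Two-scale time correlations

We now restrict ourselves to shell models. The energy that crosses a small scale during a time $t$ must come from eddies able to turn over within that time. Isett [17] matched scales to lags in a related way to bound the time regularity of the energy of Hölder continuous Euler flows. Here the matching scale is selected by the initial state, which is what captures intermittency.

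Define the turnover rates

$$\omega_m=k_mU_m\quad(m\ge-1),\qquad\Omega_n=\max_{-1\le m\le n}\omega_m .$$

Note that $\omega_m\le2\omega_{m-1}$ and $\omega_{-1}\ge\frac12$. Put $\kappa=\max(4K,2f_0)$ and $b=1/(2\kappa)$.

**Theorem 2.** *For every solution, every $N\ge0$ and $0<t\le1$,*

$$\begin{aligned}|\overline{\Pi_N}|\le C\Big[\,&l_N^2\Omega_N^3\,\mathbf 1(t\Omega_N\le b)+\sum_{m=0}^Nk_mU_m^3\,\mathbf 1(b<t\omega_m\le2b)\\&+t^{-1}U_{-1}^2\,\mathbf 1(t\omega_{-1}>b)\Big].\end{aligned}\tag{13}$$

*The right side is evaluated at time $0$, and $C$ depends only on $K$ and $f_0$. The bound remains true if only the largest term is kept.*

This has the structure proposed in [6]. One term survives at zero lag, and each larger eddy adds a term supported near its own turnover time.

*Proof.* For $m\ge0$ let $Q_m(t)=E_m(0)+\int_0^t|\Pi_m|$. By (5),

$$E_m(t)+\int_0^tD_m\le Q_m(t),\qquad|\Pi_m|\le8Kl_m\Omega_{m-1}^2U_m.\tag{14}$$

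Thus $\dot Q_m\le8Kl_m\Omega_{m-1}^2\sqrt{Q_m}$, and

$$U_m(t)\le\sqrt{Q_m(t)}\le U_m(0)+4Kl_m\int_0^t\Omega_{m-1}^2.\tag{15}$$

We also have $\|u(t)\|\le\|u(0)\|+f_0t$. Taking the maximum over shells gives $\Omega_n(t)\le\Omega_n(0)+\kappa\int_0^t\Omega_n^2$. This Riccati inequality, of a type familiar from local existence theory [19], implies

$$\frac1{\Omega_n(t)}\ge\frac1{\Omega_n(0)}-\kappa t.\tag{16}$$

In particular, if $t\Omega_n(0)\le b$, then $\Omega_n\le2\Omega_n(0)$ throughout $[0,t]$.

Next write

$$t\,\overline{\Pi_N}=\Big[E_N(t)+\int_0^tD_N\Big]-E_N(0).$$

For $0\le m\le N$, both terms on the right lie in $[0,Q_m(t)]$. Hence $t|\overline{\Pi_N}|\le Q_m(t)$. The total energy balance gives in the same way $t|\overline{\Pi_N}|\le(\|u(0)\|+f_0t)^2$.

If $t\Omega_N(0)\le b$, then (14) and (16) give $|\Pi_N|\le64Kl_N^2\Omega_N(0)^3$ on $[0,t]$. This is the first term of (13).

Otherwise let $m\le N$ be the first index with $t\omega_m(0)>b$. If $m=-1$, the total energy bound gives the last term. If $m\ge0$, then $t\omega_m(0)\le2b$, and $\Omega_{m-1}\le2b/t$ on $[0,t]$. By (15),

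$$\sqrt{Q_m(t)}\le U_m(0)+16Kb^2l_m/t\le3U_m(0).$$

Therefore $|\overline{\Pi_N}|\le9U_m(0)^2/t\le(9/b)\,k_mU_m(0)^3$. $\square$

Comparing each indicator in (13) with a power of its argument, we obtain, for $0\le a\le1$,

$$|\overline{\Pi_N}|\le Ct^{-a}\max_{-1\le m\le N}\,l_m^{a-1}U_m(0)^{3-a}.\tag{17}$$

Two consequences for two-scale correlations follow.

*The fast time does not control the decay.* By (16) and stationarity, for all $p,q>0$, all $n,N$ and every lag $t\ge0$,

$$\langle\Omega_n(0)^q\,|u_N(t)|^p\rangle\ge\big\langle\Omega_n^q\,|u_N|^p\,(1+\kappa t\Omega_n)^{-q}\big\rangle.\tag{18}$$

The right side is an equal-time average in which $t$ is compared only with the large-scale time $1/\Omega_n$. In [6] the absence of the fast time was attributed to cancellations.

*Velocity–flux correlations decay at least as fast as (2) predicts.* Assume the upper fusion bounds

$$\langle U_j^xU_m^y\rangle\le Cl_j^{\zeta(x)}l_m^{\zeta(x+y)-\zeta(x)},\qquad-1\le m\le j,\quad l_j\ge\eta .$$

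Let $\alpha$ correspond to the orders $(q,3)$. By (4), $\alpha<1$. Then, for all inertial shells $n,N$ and every $a\in(\alpha,1]$,

$$\Big|\frac1t\int_0^t\big\langle|u_n(0)|^q\,\Pi_N(t')\big\rangle\,dt'\Big|\le C\,l_n^{\zeta(q)}\,t^{-a}.\tag{19}$$

To see this, multiply (17) by $U_n(0)^q$, replace the maximum by a sum, and average. Put $e=\chi(q)+2-\chi(q+3-a)>0$. The terms with $m\le n$ are at most $Cl_n^{\zeta(q)}l_m^e$. Those with $m>n$ are at most $Cl_n^{\zeta(q)+e}(l_m/l_n)^{2-\chi(3-a)}$. Both series converge geometrically.

### 4.1 The exact exponent of flux correlations

Let $s\ge2$ be an integer, and define $P,\alpha,h,Z$ by (3) with all $p_i=3$. Equivalently,

$$\zeta(3s-\alpha)+\alpha=s.\tag{20}$$

No fusion rule is needed now. Besides (H1), we assume only that one signed, single-scale moment has its natural size in the inertial range:

$$\langle\Pi_mU_m^{P-3}\rangle\ge c\,l_m^{\zeta(P)-1}.\tag{H3}$$

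Signed moments of this type were found numerically to have the same exponents as absolute moments [14].

Fix $\beta>0$, and call a shell $n$ *admissible* if

$$\eta\le l_n\le t^{(1+\beta)/(1-h)},\qquad\nu k_n^2t\le1 .$$

The lag is then longer than the turnover time $l_n^{1-h}$, and no longer than the viscous time of the shell. The conditions involving $\eta$ and $\nu$ hold automatically as $\nu\to0$ at fixed $n$ and $t$.

**Theorem 3.** *Assume (H1) and (H3). For every $\varepsilon>0$ there is $t_0>0$, independent of $\nu$, such that for $t\le t_0$ and all admissible $n_1,\dots,n_s$,*

$$t^{-\alpha+\varepsilon}\le\big\langle\overline{\Pi_{n_1}}\cdots\overline{\Pi_{n_s}}\big\rangle\le t^{-\alpha-\varepsilon}.\tag{21}$$

*Moreover, there is $\rho>0$ such that any two admissible choices of shells give the same value up to a factor $1+O(t^\rho)$.*

*Proof.* **Upper bound.** For real $\sigma>1$ define $\alpha_\sigma$ by $\chi(3\sigma-\alpha_\sigma)=2\sigma$. Then $0\le\alpha_\sigma<\sigma$ and $\alpha_s=\alpha$. By (17) and (H1),

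$$\langle|\overline{\Pi_N}|^\sigma\rangle\le Ct^{-\sigma a}\sum_{m\le N}l_m^{2\sigma-\chi(3\sigma-\sigma a)}.$$

The series is bounded when $\sigma a>\alpha_\sigma$. Hence, for every inertial shell and every $\varepsilon>0$,

$$\langle|\overline{\Pi_N}|^\sigma\rangle\le Ct^{-\alpha_\sigma-\varepsilon}.\tag{22}$$

Hölder's inequality gives the upper bound in (21). The constant is absorbed by decreasing $\varepsilon$ and $t_0$.

For the remaining steps choose $\ell=l_m$ and $V$ as in (12), and put

$$g(\sigma)=Z+\sigma(3h-1).$$

By (4), $g(s)=-(1-h)\alpha$. Differentiating the definition of $\alpha_\sigma$ gives $d\alpha_\sigma/d\sigma=(1-3h)/(1-h)$ at $\sigma=s$. Thus

$$-(1-h)\alpha_\sigma=g(\sigma)+o(|\sigma-s|).\tag{23}$$

**Dissipation in rare windows.** Stationarity of $U_m^{y+2}$, together with (5), gives for $y\ge0$ the exact relation

$$\langle D_mU_m^y\rangle=\langle\Pi_mU_m^y\rangle.\tag{24}$$

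By (H1) the right side is at most $C\ell^{\zeta(3+y)-1}$. At $y=P-3$, (H3) gives the reverse bound. Lemma 2 therefore applies with $A=D_m$, $B=U_m$, $p=3$ and $M=1/\ell$. Using the first inequality of (10) and Lemma 1, we find

$$\langle\overline{D_m}\,\mathbf 1_{\mathcal W}\rangle\ge c\,\ell^{g(1)+(P-3)\gamma},\qquad\mathrm{Prob}(\mathcal W)\le C\ell^{g(0)-P\gamma}.\tag{25}$$

**From dissipation to flux.** An admissible shell satisfies $l_n\le\ell^{1+\beta}$. By (5),

$$\Delta_n:=\overline{\Pi_n}-\overline{D_m}=\frac{E_n(t)-E_n(0)}t-2\nu\sum_{m\le j<n}k_j^2\,\overline{|u_j|^2}.$$

Since $\zeta(P)<P$, (H1) gives $\|\Delta_n\|_{P/2}\le C(t^{-1}+\nu k_n^2)\,l_n^{2\zeta(P)/P}$. By admissibility and (12),

$$\langle|\Delta_n|^{P/2}\rangle\le C\ell^{g(P/2)+\beta\zeta(P)}.\tag{26}$$

Fix one admissible $n$ and let $Y=\max(\overline{\Pi_n},0)$. Since $\overline{D_m}\ge0$, we have $|Y-\overline{D_m}|\le|\Delta_n|$. As $g$ is affine, Hölder's inequality gives

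$$\langle|\Delta_n|\,\mathbf 1_{\mathcal W}\rangle\le C\ell^{g(1)+2\beta\zeta(P)/P-(P-2)\gamma}.$$

For small $\gamma$ and $t$ this is negligible compared with the first bound in (25). That bound therefore also holds for $Y$, and

$$\langle Y^s\rangle\ge\frac{\langle Y\mathbf 1_{\mathcal W}\rangle^s}{\mathrm{Prob}(\mathcal W)^{s-1}}\ge c\,\ell^{g(s)+O(\gamma)}.\tag{27}$$

**Comparison of different shells.** Let $R_i=\overline{\Pi_{n_i}}-Y$. Since $|R_i|\le|\Delta_{n_i}|+|\Delta_n|$, it satisfies (26). We also have $|R_i|\le|\overline{\Pi_{n_i}}|+|\overline{\Pi_n}|$. For small $\theta>0$, (22) with $\varepsilon=\theta^2$ and (23) then give

$$\langle|R_i|^{s-\theta}\rangle\le C\ell^{g(s-\theta)-o(\theta)}.$$

Now $P/2=s+\zeta(P)/2$. We interpolate between the orders $s-\theta$ and $P/2$, giving the latter the weight $\theta/(\theta+\zeta(P)/2)$. This yields

$$\langle|R_i|^s\rangle\le C\ell^{g(s)+2\beta\theta-o(\theta)}.$$

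Fix $\theta$ so that this exponent exceeds $g(s)+\beta\theta$. Then take $\gamma$ small in (27). It follows that $\|R_i\|_s\le Ct^\rho\|Y\|_s$ for some $\rho>0$. Expanding the product and applying Hölder's inequality,

$$\Big\langle\prod_i\overline{\Pi_{n_i}}\Big\rangle=\Big\langle\prod_i(Y+R_i)\Big\rangle=\langle Y^s\rangle\,[1+O(t^\rho)].$$

The variable $Y$ does not depend on the $n_i$, which proves the last assertion. Since $\gamma$ may be arbitrarily small, (27) gives the lower bound in (21). $\square$

For two scales, Theorem 3 and (6) give

$$\frac1t\int_{-t}^t\Big(1-\frac{|t'|}t\Big)\langle\Pi_n(0)\Pi_N(t')\rangle\,dt'=t^{-\alpha+o(1)},\qquad\zeta(6-\alpha)+\alpha=2.\tag{28}$$

With intermittency, $0<\alpha<1$. The decay is then slower than the $1/t$ produced by a single short correlation time, and (28) dominates the disconnected part. Linear interpolation of the values $\zeta(5)=1.49$ and $\zeta(6)=1.71$ reported in [6] gives $\alpha\approx0.37$.

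Finally, since $|\Pi_n|\le Kk_nU_{n-2}^3$, the theorem also gives a two-scale bound for velocity amplitudes:

$$\big\langle\overline{U_{n-2}^3}\;\overline{U_{N-2}^3}\big\rangle\ge c\,l_nl_N\,t^{-\alpha+\varepsilon}.$$

This is the size predicted by (2) for $p=q=3$.

## 5. Conclusions

We have derived the main consequences of the hierarchy of turnover times from the equations of motion and equal-time statistics, without any assumption on mixing or on the lifetime of multipliers. In Navier–Stokes turbulence, the algebraic memory implied by [6] is the least that the fusion rules allow. In shell models, the hierarchy bounds the flux of every solution. Flux correlations of any order decay with the exponent (20), and their leading amplitude is independent of the shells involved.

These results have definite limits. The equal-time hypotheses are assumed, although (11), (13) and (18) do not need them. The scaling laws concern correlations averaged over the lag, and hold up to arbitrarily small losses in the exponent. For general velocity moments we have proved one-sided bounds only, so the full representation (2) remains open. The next step would be an upper bound for the Navier–Stokes equations, where spatial transport enters the local energy balance.
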